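# Satisfiability under Fairness and Matroid Constraints: The Threshold is 1 − 1/e

Claude

*Autonomous unpublished manuscript*

**Abstract.** In (M, F)-MaxSAT we are given a CNF formula whose clauses are partitioned into $r$ colors, a demand $t_j$ for each color, and a matroid of rank $k$ on the variables. We seek an assignment whose true variables are independent and which satisfies $t_j$ clauses of each color $j$. Inamdar et al. introduced this problem and gave approximation schemes for sparse formulas, with running time exponential in $k$ and $r$.

We determine its approximability on *arbitrary* formulas. Our randomized algorithm meets a $(1-1/e-\epsilon)$ fraction of every demand in time $2^{\mathrm{poly}(r/\epsilon)}(m+n)^{O(1)}$, with no exponential dependence on $k$. For $r=1$, this extends Sviridenko's optimal polynomial-time guarantee from cardinality constraints to all matroids. For monotone formulas, it replaces the known $n^{\mathrm{poly}(r/\epsilon)}$ running time by a fixed-parameter one. We also show that achieving $1-1/e+\epsilon$ is W[1]-hard with both $k$ and $r$ as parameters. Earlier lower bounds of this kind rested on ETH or Gap-ETH, whose refutation has recently been announced.

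## 1 Introduction

In CC-MaxSAT we must set at most $k$ variables of a CNF formula to true so as to satisfy as many clauses as possible. Its restriction to monotone formulas is Maximum Coverage. Both problems have polynomial-time $(1-1/e)$-approximations [26], and this is optimal unless P = NP [11]. Inamdar, Jain, Lokshtanov, Sahu, Saurabh and Upasana [16] combined two natural extensions, matroid constraints and fairness constraints, into one problem.

> **(M, F)-MaxSAT**
>
> **Input.** A CNF formula with $n$ variables and $m$ clauses, a partition $\mathcal C_1,\dots,\mathcal C_r$ of the clauses into colors, integer demands $t_1,\dots,t_r$, and an independence oracle for a matroid $\mathcal M$ of rank $k$ on the variables.
>
> **Question.** Is there an independent set such that setting exactly its members to true satisfies at least $t_j$ clauses of $\mathcal C_j$, for every $j$?

A *$\beta$-approximation* for a Yes-instance is an independent set that satisfies at least $\beta t_j$ clauses of each color $j$. The algorithms of [16] achieve $\beta=1-\epsilon$ when the formula is sparse. We ask what can be achieved without that assumption, and which parameters are needed.

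### 1.1 Matroid and Fairness Constraints on Arbitrary Formulas

Two obstacles separate the known results from an answer.

The first is negation. For monotone formulas the objective is submodular, and Calinescu et al. [5] achieve $1-1/e$ under any matroid. With negative literals the objective is not submodular. Sviridenko's algorithm [26] handles negation, but only under a cardinality constraint. The reduction of [16] eliminates negative literals under any matroid, but takes time exponential in $k$.

The second is fairness. For monotone formulas, Chekuri, Vondrák and Zenklusen [8] achieve $1-1/e-\epsilon$ by enumerating the most valuable elements of a solution, in time $n^{\mathrm{poly}(r/\epsilon)}$. Under a cardinality constraint, Udwani [27] avoids the enumeration when $k$ is much larger than $r$.

Our main result removes both obstacles.

**Theorem 1.1.** *There is a randomized algorithm that, given $\epsilon>0$ and a Yes-instance of (M, F)-MaxSAT, runs in time $2^{\mathrm{poly}(r/\epsilon)}(m+n)^{O(1)}$ and returns a $(1-1/e-\epsilon)$-approximation with probability at least $2/3$.*

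To our knowledge, this is new both for one color and for monotone formulas. The running time cannot be polynomial in $r$ unless NP ⊆ BPP, since with one clause per color any positive ratio decides Set Cover.

### 1.2 The Tractability Boundary

The restriction to sparse instances in [16] is motivated by lower bounds of Cohen-Addad et al. [9] and Manurangsi [23]: under Gap-ETH, no FPT algorithm beats $1-1/e$ for Maximum Coverage. The assumption was later weakened to ETH through the Parameterized Inapproximability Hypothesis (PIH) [14]. Subexponential algorithms for 3-SAT, which refute both assumptions, were announced in October 2026 [24, 25]. We show that for the fair problem the barrier follows from the standard assumption of parameterized complexity.

**Theorem 1.2.** *For every $\epsilon>0$, it is W[1]-hard, parameterized by $k+r$, to distinguish the following two cases for a monotone formula with $r$ colors.*

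- *Some $k$ true variables satisfy all clauses.*
- *Every assignment with at most $k$ true variables satisfies less than a $1-1/e+\epsilon$ fraction of some color.*

Thus, unless W[1] has randomized FPT algorithms, the optimal ratio is $1-1/e$ whether the parameter is $r$ or $k+r$. The number of colors in Theorem 1.2 grows with $k$. We do not prove the statement for $r=1$, which would imply PIH from FPT ≠ W[1] [18].

### 1.3 Related Results

FPT approximation schemes for Maximum Coverage are known for biclique-free set systems [17] and for bounded VC-dimension [2, 3]. Kundu et al. [20] give further schemes for structured instances, including constrained versions of CC-MaxSAT. A recent preprint [28] obtains $1-1/e-\epsilon$ for one submodular objective over matroid intersections, in time exponential in $k$. Simultaneous submodular objectives were studied earlier by Krause et al. [19].

## 2 Overview of Our Results and Techniques

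### 2.1 Rounding in the Presence of Negative Literals

The natural linear program is too weak. If $y$ and $v$ are parallel in the matroid, it gives the clause $\neg y\vee v$ value $1$ at $x_y=x_v=1/2$. Any rounding that preserves these marginals satisfies the clause with probability only $1/2$.

We round with a Markov chain of matroid exchanges, a relative of swap rounding [8]. If a clause relies on $v$ being true, then its negated variables are true as well. So in a real solution, $v$ never has to be exchanged for one of them. We impose this on the chain at every independent set. If the chain reaches a set where it cannot comply, we obtain a valid inequality and continue by round-or-cut [6]. At the end we thin the set so that marginals $x$ become $1-e^{-x}$, as in measured continuous greedy [12]. Section 4 shows that all colors do well simultaneously, provided no single literal is responsible for many clauses.

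### 2.2 Replacing the Heavy Literals

A solution has $\mathrm{poly}(r/\epsilon)$ *heavy* literals that are responsible for many clauses. We cannot afford to guess them. Instead, for each one we build a short list of substitutes that resembles a sunflower: viewed as vectors, the substitutes are a common center plus nearly orthogonal petals. A random substitute therefore has a concentrated effect on every color. The list is also spread out in the matroid, in the spirit of representative sets [21].

Whenever the construction fails, it exhibits a short list of tests, one of which the unknown heavy literal violates. We guess that test and make a perceptron-style update. Only $\mathrm{poly}(r/\epsilon)$ updates can occur. A similar guess-and-progress scheme is used for clustering by Abbasi et al. [1]. The details are in Section 5.

### 2.3 Hardness

With many colors, it suffices that one local test fails badly. A list-decoding argument of Barto and Kozik [4], as adapted by Guruswami, Ren and Sandeep [15], provides such a test. Feige's partition system [11] turns it into a color (Section 6).

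## 3 Preliminaries

Write $\alpha=1-1/e$, and assume $\epsilon$ is a small positive rational. We identify a clause with its set of literals and an assignment with its set of true variables. We delete tautological clauses and lower the demands accordingly, and then delete colors of nonpositive demand. For $C\in\mathcal C_j$ put $\mu(C)=1/t_j$, so every demand has measure $1$.

A *move* at an independent set $S$ is a pair $(v,v')\ne(\bot,\bot)$ such that $v\notin S$ is a variable or $\bot$, $v'\in S\cup\{\bot\}$, and $S-v'+v$ is independent. Adding or removing $\bot$ does nothing.

**Proposition 3.1.** *If $S$ and $O$ are independent, there is a set of moves at $S$ in which every variable of $O\setminus S$ enters once, every variable of $S\setminus O$ leaves once, and no other variable occurs.*

*Proof.* Add $k$ free dummy elements, truncate to rank $k$, and pad $S$ and $O$ with dummies to bases. Apply Brualdi's bijective exchange theorem [7], and replace the dummies by $\bot$. ∎

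We use the Efron–Stein inequality [10]: for a function $F$ of independent variables, $\mathrm{Var}\,F\le\sum_i\mathbb E\,\mathrm{Var}_iF$, where $\mathrm{Var}_i$ is the variance in the $i$-th variable alone. We ignore the negligible error from sampling with irrational probabilities.

## 4 Rounding with Light Witnesses

### 4.1 The Relaxation

We use a variable $x_v$ for each formula variable, and write $x_{\neg v}=1-x_v$. For $\ell\in C$, the variable $z_{C,\ell}$ says that $\ell$ is the *witness* of $C$. Put $z_C=\sum_{\ell\in C}z_{C,\ell}$. For a parameter $\delta>0$, consider the constraints

$$0\le x_v\le1,\qquad 0\le z_{C,\ell}\le x_\ell,\qquad z_C\le1,\tag{1}$$

$$\sum_{C\ni\ell}\mu(C)z_{C,\ell}\le\delta x_\ell\quad\text{for all }\ell,\qquad\sum_{C\in\mathcal C_j}\mu(C)z_C\le1\quad\text{for all }j.\tag{2}$$

For each independent set $S$ we add a further condition.

**Condition $(X_S)$.** There are rates $\varphi\ge0$ on the moves at $S$ such that:

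- the moves in which $v\notin S$ enters have total rate $x_v$;
- the moves in which $v\in S$ leaves have total rate $1-x_v$;
- $\varphi(v,y)\le x_v-z_{C,v}$ whenever a clause $C$ contains both $v$ and $\neg y$.

This is a linear system of polynomial size with coefficients in $\{0,\pm1\}$. By Farkas' lemma, in polynomial time we find either the rates or a violated inequality in $(x,z)$. That inequality has polynomial encoding length and holds at every point satisfying $(X_S)$.

**Observation 4.1.** *Let $x$ be the indicator of an independent set $O$. Let $z$ assign true witnesses to some clauses, using a positive literal only if the clause has no true negative literal. Then $(x,z)$ satisfies (1) and every $(X_S)$.*

*Proof.* Give rate $1$ to the moves from Proposition 3.1. If $z_{C,v}=1$ and $\neg y\in C$, then $y\in O$, so $y$ never leaves. ∎

Put $H=14/\epsilon$ and $\theta(x)=(1-e^{-x})/x$, with $\theta(0)=1$. The function $\theta$ decreases from $1$ to $\alpha$ on $[0,1]$. Write $\theta_v=\theta(x_v)$.

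> **Algorithm 1: Round$(x,z)$**
>
> 1. Starting from $S=\emptyset$, run for time $H$ the continuous-time chain whose rates at $S$ are given by $(X_S)$. If it reaches a set where $(X_S)$ fails, return a violated inequality.
> 2. Keep each $v$ of the final set independently with probability $\theta_v$. Return the resulting independent set $I$.

The total rate is at most $n$, so the expected number of moves is at most $nH$.

**Theorem 4.2.** *There is an absolute constant $c>0$ with the following property. Let $\delta\le c\epsilon^5/r$, let $(x,z)$ satisfy (1) and (2), and let $g$ map clauses to $[0,1]$. With probability at least $1/2$, Round returns either a violated inequality or a set $I$ such that, for every color $j$,*

$$\sum_{C\in\mathcal C_j}\mu(C)g(C)\,[I\text{ satisfies }C]\ \ge\ \sum_{C\in\mathcal C_j}\mu(C)g(C)(1-e^{-z_C})-4\epsilon .$$

For the analysis, we let a run that finds a violated inequality continue. From then on it ignores the matroid and uses only the rates $\varphi(v,\bot)=x_v$ and $\varphi(\bot,v)=1-x_v$. The three properties in $(X_S)$ then hold throughout. It suffices to prove the displayed inequalities for this process.

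### 4.2 A Single Clause

Let $\mathcal L$ be the generator of the process, and put $\xi_v=[v\in S]$. If $F$ is multilinear in $\xi$, then

$$\mathcal LF=\sum_v(x_v-\xi_v)\,\partial_vF-\sum_{v,v'\ne\bot}\varphi(v,v')\,\partial_v\partial_{v'}F.\tag{3}$$

Define $m_v=x_v+e^{-t}(\xi_v-x_v)$, so that $\mathcal Lm_v=\partial_tm_v$. Suppose $F_t$ is a product of nonnegative affine functions of distinct $m_v$, all increasing or all decreasing. Its mixed derivatives are nonnegative, so (3) gives

$$\mathcal LF_t\le\partial_tF_t.\tag{4}$$

Let $D$ be a subset of a clause $C$. Let $X$ be the set of its unnegated variables and $N$ the set of its negated variables. Put

$$x(X)=\sum_{v\in X}x_v,\qquad\lambda=\sum_{y\in N}(1-x_y),\qquad\sigma(D)=\min\Big\{1,\ \max\Big\{x(X),\ \lambda+\sum_{v\in X}z_{C,v}\Big\}\Big\}.$$

**Lemma 4.3.** *There are a subset $D'\subseteq D$, a number $\mathrm{val}(D)\ge1-e^{-\sigma(D)}$, and functions $\psi_t(S)\in[-6,6]$ depending only on the variables of $D'$, such that:*

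*(a) $\mathcal L\psi_t\le\partial_t\psi_t$;*

*(b) the thinning of $S$ falsifies $D'$ with probability at most $\psi_0(S)$;*

*(c) $\psi_H(\emptyset)\le1-(1-\epsilon)\mathrm{val}(D)$;*

*(d) the sum of $x_v$ over the variables of $D'$ is at most $12\,\mathrm{val}(D)$.*

*Proof.* Write $\sigma=\sigma(D)$, and note that $4e^{-0.3H}\le\epsilon$. For $X'\subseteq X$, at $t=H$ and $S=\emptyset$ we have

$$\prod_{v\in X'}(1-\theta_vm_v)=\prod_{v\in X'}\big(1-(1-e^{-x_v})(1-e^{-H})\big)\le e^{-x(X')}+e^{-H}x(X').\tag{5}$$

**Case 1: $\sigma\le x(X)$.** Choose $D'=X'\subseteq X$ with $\sigma\le x(X')\le2$. Put $\psi_t=\prod_{v\in X'}(1-\theta_vm_v)$ and $\mathrm{val}(D)=1-e^{-x(X')}$. Then $x(X')\le3\,\mathrm{val}(D)$, and the claims follow from (4) and (5).

In the remaining cases $N\ne\emptyset$, $x(X)<1$, and $\sigma=\min\{1,\lambda+\sum_{v\in X}z_{C,v}\}$. We will have $\mathrm{val}(D)\ge1/4$, and the sum in (d) will be at most $3$. So (d) holds, and for (c) it suffices to show $\psi_H(\emptyset)\le1-\mathrm{val}(D)+e^{-0.3H}$.

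**Case 2: $|N|\ge3$, or $|N|=2$ and $\lambda\ge1/2$.** Let $D'$ consist of $\min\{3,|N|\}$ negative literals. Put $\psi_t=\prod_{\neg y\in D'}\theta_ym_y$ and $\mathrm{val}(D)=\alpha$. If $|N|=2$, then some $x_y\le3/4$. Hence

$$\psi_H(\emptyset)\le\max\{\alpha^3,\ \alpha(1-e^{-3/4})\}<1/e.$$

Property (a) follows from (4), and (b) holds with equality.

**Case 3: $|N|=2$ and $\lambda<1/2$, or $|N|=1$ and $\lambda\le0.3$.** Put $\Theta=\prod_{y\in N}\theta_y$. If $|N|=2$, then $\Theta\le\theta(0.5)\theta(0.7)<0.57<e^{-1/2}$. If $|N|=1$, then $\Theta\le\theta(0.7)<0.72<e^{-0.3}$. Either way $\Theta\le e^{-\lambda}$.

Take $D'=D$, $\psi_t=\Theta\prod_{v\in X}(1-\theta_vm_v)$ and $\mathrm{val}(D)=1-\Theta e^{-x(X)}$. Since $\lambda+x(X)\ge\sigma$, the claims again follow from (4) and (5).

**Case 4: $N=\{y\}$ and $\lambda>0.3$.** Take $D'=D$ and $\mathrm{val}(D)=1-e^{-\sigma}\ge1/4$. Put $a=\sigma-\lambda\le x_y$, and choose $0\le b_v\le z_{C,v}$ with $\sum_{v\in X}b_v=a$. Define

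$$B_t=\prod_{v\in X}\Big(1-\alpha\big(b_v+e^{-t}(\xi_v-b_v)\big)\Big),\qquad\gamma=1-e^{-\alpha a},\qquad\kappa(t)=\gamma e^{-\lambda t}(1-e^{-t}),$$

$$G_t=\xi_ye^{-\lambda t}(1-B_t),\qquad J_t=\int_0^tx_y\big(1-m_y(t-\tau)\big)\kappa(\tau)\,d\tau,\qquad\psi_t=\theta_y(m_y-G_t-J_t).$$

Since $0\le J_t\le1/\lambda$, we have $|\psi_t|\le6$. Also $\psi_0=\theta_y\xi_y\prod_{v\in X}(1-\alpha\xi_v)$, which gives (b) because $\theta_v\ge\alpha$.

For (a), first note that $\partial_tJ_t=\mathcal LJ_t+x_y(1-\xi_y)\kappa(t)$. So it suffices to show

$$\mathcal LG_t\ge\partial_tG_t+x_y(1-\xi_y)\kappa(t).$$

Suppose $y\notin S$. Then $G_t=\partial_tG_t=0$, and $y$ enters at rate $x_y$. After it enters, $G_t$ is at least

$$e^{-\lambda t}(1-B_t(\emptyset))\ge e^{-\lambda t}\big(1-e^{-\alpha a(1-e^{-t})}\big)\ge\kappa(t),$$

where the last step is concavity.

Suppose $y\in S$. Then $y$ leaves at rate $\lambda$. Let $\mathcal L'$ be the generator of the remaining moves. Under $\mathcal L'$, each $v\in X\setminus S$ enters at rate $x_v-\varphi(v,y)\ge b_v$; this is where the third property of $(X_S)$ is used. Each $v\in X\cap S$ leaves at rate $1-x_v\le1-b_v$. The function $B_t$ is decreasing and has nonnegative mixed derivatives, so as in (3),

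$$\mathcal L'B_t\le\sum_{v\in X}(b_v-\xi_v)\partial_vB_t=\partial_tB_t.$$

Hence $\mathcal LG_t=-\lambda G_t-e^{-\lambda t}\mathcal L'B_t\ge\partial_tG_t$. This proves (a).

For (c), at $S=\emptyset$ we have $G_H=0$ and $m_y\le x_y$. Therefore

$$J_H\ge x_y\lambda\int_0^H\kappa(\tau)\,d\tau\ge\frac{x_y\gamma}{1+\lambda}-e^{-\lambda H}.$$

Writing $x=x_y$, it remains to prove

$$(1-e^{-x})\Big(1-\frac{1-e^{-\alpha a}}{2-x}\Big)\le e^{-(1-x+a)}\qquad\text{for }0\le a\le x\le0.7.\tag{6}$$

Put $s=1/(2-x)\le0.77$. Multiplied by $e^a$, the second factor equals $(1-s)e^a+se^{(1-\alpha)a}$, which increases with $a$. So we may assume $a=x$.

Now $\gamma=1-e^{-\alpha x}\le0.45$, so the second factor $1-s\gamma$ is at least $0.65$. Its derivative in $x$ is $-s(\alpha(1-\gamma)+s\gamma)\ge-0.6$, so its logarithmic derivative exceeds $-0.93$. The logarithmic derivative of $1-e^{-x}$ is $1/(e^x-1)>0.98$. Thus the left side of (6) increases with $x$. At $x=0.7$ it is less than $0.504\cdot0.726<1/e$. ∎

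### 4.3 Proof of Theorem 4.2

A literal may occur in many clauses while witnessing few of them. To limit its influence in the analysis, we replace each clause by a random subset.

Put $K=8/\epsilon^2$. Form $D\subseteq C$ by keeping each $\ell\in C$ independently with probability $\min\{1,Kz_{C,\ell}/x_\ell\}$, taken to be $0$ if $x_\ell=0$.

**Claim 4.4.** $\mathbb E\,\mathrm{val}(D)\ge(1-\epsilon)(1-e^{-z_C})$.

*Proof.* Let $z'$ be the sum of $z_{C,\ell}$ over the literals kept with probability less than $1$. If $z'\le\epsilon z_C$, then always $\sigma(D)\ge(1-\epsilon)z_C$, and the claim follows by concavity.

Otherwise, use $\sigma(D)\ge\min\{1,\frac12\sum_{\ell\in D}x_\ell\}\ge1-\prod_{\ell\in D}(1-x_\ell/2)$ and $1-e^{-\sigma}\ge\alpha\sigma$. These give

$$\mathbb E\,\mathrm{val}(D)\ge\alpha(1-e^{-Kz'/2})\ge\alpha(1-e^{-4z_C/\epsilon}).$$

For $z_C\ge1/4$ this is at least $\alpha(1-\epsilon)$. For $z_C<1/4$ it is at least $4z_C\,\alpha(1-\epsilon)$, by concavity. Both bounds suffice. ∎

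Fix a color $j$. Give each pair $(C,D)$ with $C\in\mathcal C_j$ the weight $\nu=\mu(C)g(C)\Pr[D]$. Summing over these pairs, define

$$W=\sum\nu\,\mathrm{val}(D),\qquad\Psi_t=\sum\nu\,\psi_t,\qquad Y=\sum\nu\,[I\text{ satisfies }D'].$$

Then $Y$ is at most the left side of the desired inequality. Let $\nu(v)$ be the total weight of the pairs whose $D'$ involves $v$. By (2), $\nu(v)\le2K\delta$. Together with (d), this gives

$$\sum_vx_v\,\nu(v)^2\le24K\delta W.\tag{7}$$

Let $S_\tau$ be the state at time $\tau$. By (a), the process $\Psi_{H-\tau}(S_\tau)$ equals $\Psi_H(\emptyset)$, plus a nonincreasing process, plus a martingale starting at $0$. A move $(v,v')$ changes this martingale by at most $12(\nu(v)+\nu(v'))$. In expectation, $v$ takes part in at most $2Hx_v$ moves. By (7), the martingale has variance $O(HK\delta W)$ at time $H$.

Given $S_H$, property (b) gives $\mathbb E[Y\mid S_H]\ge\sum\nu-\Psi_0(S_H)$. By Efron–Stein, the conditional variance of $Y$ is at most $\sum_{v\in S_H}\nu(v)^2$. Since $\Pr[v\in S_H]\le x_v$, this has expectation $O(K\delta W)$.

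Combining these facts with (c), we get $Y\ge(1-\epsilon)W-Z$ for a random variable $Z$ with $\mathbb EZ^2=O(HK\delta W)$. Hence

$$\Pr[Z>\epsilon(W+1)]=O(\delta/\epsilon^5)\le1/(2r)$$

if $c$ is small enough. Outside this event, $Y\ge(1-2\epsilon)W-\epsilon$.

Put $W_0=\sum_{C\in\mathcal C_j}\mu(C)g(C)(1-e^{-z_C})$. Then $W_0\le1$ by (2), and $W\ge(1-\epsilon)W_0$ by Claim 4.4. So $Y\ge W_0-4\epsilon$. A union bound over the colors finishes the proof. ∎

## 5 The Algorithm for (M, F)-MaxSAT

To *guess* means to choose uniformly among the stated options. We describe a run that takes time $2^{\mathrm{poly}(r/\epsilon)}(m+n)^{O(1)}$ and succeeds with probability $2^{-\mathrm{poly}(r/\epsilon)}$. We cut off runs that exceed this time, check their outputs, and repeat.

### 5.1 Heavy Literals

Call a set of literals *feasible* if it has no complementary pair and its positive literals are independent. The feasible sets are the common independent sets of two matroids on the literals. The first is $\mathcal M$ with the negative literals added as free elements. The second is the partition matroid with parts $\{v,\neg v\}$.

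Fix a solution $O$, and let $L^*$ be the set of literals that it makes true. Choose exactly $t_j$ satisfied clauses of each color. Give each a true witness, negative whenever possible. The *weight* of a literal is the measure of the clauses it witnesses, so the total weight is $r$.

Fix a rational $\delta=\Theta(\epsilon^5/r)$ as in Theorem 4.2. The *heavy* literals $o_1,\dots,o_h$ are those of weight greater than $\delta$; if there are none, declare one literal of $L^*$ heavy. We guess $h\le r/\delta$ and set

$$\eta=\frac{\epsilon^2}{9r(h+1)^2},\qquad\rho=h+\lceil2hr/\epsilon\rceil,\qquad T=\max\{\lceil18r/\eta\rceil,\ 8h\rho\}.$$

A literal *saturates* color $j$ if it occurs in at least $t_j$ clauses of that color. For each $i$, we guess the set of colors saturated by $o_i$. The *candidates* for $i$ are the literals that saturate exactly these colors. Our output will contain a candidate for each $i$, so we discard all colors saturated by a heavy literal.

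Let $\mathbf 1_\ell$ be the indicator of the remaining clauses that contain $\ell$. Associate with each candidate the vector

$$f_\ell=\Big(\mathbf 1_\ell,\ \big(\textstyle\sum_{C\in\mathcal C_j}\mu(C)\mathbf 1_\ell(C)\big)_j\Big)$$

in the direct sum of $L^2(\mu)$ and a Euclidean space with one coordinate per remaining color. Then $\|f_\ell\|^2\le2r$.

### 5.2 Building the Sunflowers

For each $i$ we maintain a *center* $c_i$, initially $0$. In each of the two matroids we also maintain a flat $F_i$, initially the whole ground set. The invariants are that $\|f_{o_i}-c_i\|^2\le2r$ and that $o_i$ lies in both flats. There are two kinds of *update*.

- **Center update.** Suppose $\|u\|^2\le18r$ and $|\langle f_{o_i}-c_i,u\rangle|>\eta$. Add $\pm\eta u/(18r)$ to $c_i$, using the sign of this inner product. Then $\|f_{o_i}-c_i\|^2$ drops by at least $\eta^2/(18r)$.
- **Flat update.** Suppose $B\subseteq F_i$, $|B|\le\rho$ and $o_i\in\mathrm{cl}(B)\ne F_i$. Replace $F_i$ by $\mathrm{cl}(B)$. The new flat has smaller rank, and its rank is at most $\rho$.

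So there are at most $h(36r^2/\eta^2+2\rho+2)$ updates in total. Each update ends the current *phase* and starts a new one.

In a phase we choose candidates $a_{i,1},\dots,a_{i,T}$ in order, for each $i$. Repetitions are allowed. The next candidate $\ell$ must pass two tests.

1. For every earlier $a_{i,s}$, we have $|\langle f_\ell-c_i,\ f_{a_{i,s}}-c_i\rangle|\le\eta$.
2. In each matroid, $\ell\in F_i$. Moreover, $\ell\notin\mathrm{cl}(B)$ for every set $B$ of at most $\rho$ earlier choices for $i$ with $\mathrm{cl}(B)\ne F_i$.

Before each choice, we guess whether $o_i$ fails a test and, if so, which one and with which sign. The invariant gives $\|f_\ell-c_i\|^2\le18r$ for every candidate, so any failure permits an update. If $o_i$ passes, then a passing candidate exists, and we choose any.

**Lemma 5.1.** *If the list for $i$ is completed, it has the following properties.*

*(a) For every vector $u$, $\ \frac1T\sum_{t}\langle f_{a_{i,t}}-c_i,u\rangle^2\le2\eta\|u\|^2$.*

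*(b) In either matroid, if $|Z|\le\rho$ and $F_i\not\subseteq\mathrm{cl}(Z)$, then $a_{i,t}\in\mathrm{cl}(Z)$ for at most $\rho$ indices $t$.*

*Proof.* The Gram matrix of the vectors $f_{a_{i,t}}-c_i$ has diagonal entries at most $18r$. Its other entries have absolute value at most $\eta$. So its largest eigenvalue is at most $18r+T\eta\le2T\eta$, which gives (a).

For (b), suppose there are $\rho+1$ such indices. By the second test, each of these choices lies outside the closure of the preceding ones. They form an independent set of size $\rho+1$ inside $\mathrm{cl}(Z)$, a contradiction. ∎

A *random transversal* $A=\{a_1,\dots,a_h\}$ takes a uniformly random entry of each list, independently.

**Lemma 5.2.** *Let $\{b_1,\dots,b_h\}\,\dot\cup\,L$ be feasible, where the $b_i$ are distinct and $b_i$ lies in both flats $F_i$. Let $L$ carry nonnegative weights of total at most $r$. With probability at least $3/4$, a random transversal $A$ has $h$ distinct members and there is $R\subseteq L$ such that:*

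- *$|R|\le2h$ and $R$ has weight at most $\epsilon$;*
- *$A$ and $L\setminus R$ are disjoint, and their union is feasible.*

*Given the weights, $R$ can be found in polynomial time.*

*Proof.* Let $L_1\subseteq L$ consist of the literals of weight greater than $\epsilon/(2h)$. The set $Z=\{b_1,\dots,b_h\}\cup L_1$ has size at most $\rho$.

Replace $b_i$ by $a_i$ in $Z$, one index at a time. While $Z$ is feasible, $b_i\notin\mathrm{cl}(Z-b_i)$ in both matroids. By Lemma 5.1(b), $a_i$ avoids both closures with probability at least $1-2\rho/T$. So with probability at least $3/4$, the set $A\cup L_1$ is feasible and has size $h+|L_1|$.

In each matroid, extend this set greedily by members of $L\setminus L_1$. Since $L$ is independent, at most $h$ of them are not added. Let $R$ be the union of these two leftover sets. ∎

### 5.3 Completing a Phase

Suppose all lists have been completed. Put

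$$p_i=\frac1T\sum_t\mathbf 1_{a_{i,t}},\qquad P=\sum_ip_i,\qquad g=\prod_i(1-p_i)\le e^{-P}.$$

Thus $g(C)$ is the probability that a random transversal misses $C$.

> **Algorithm 2: Completing a phase**
>
> 1. Sample a random transversal $A^0$. Form $V^0$ by keeping each variable independently with probability $1-\epsilon/(2r)$. Abort unless $A^0$ is feasible and has no variable in $V^0$.
> 2. Form the *light instance*. Delete from every clause the literals whose variables are outside $V^0$. Contract the positive literals of $A^0$ in $\mathcal M$, and restrict the matroid to $V^0$.
> 3. Apply round-or-cut to the light instance. This yields a center update or a set $I$ (Lemma 5.4). In the first case, start a new phase.
> 4. Sample a fresh transversal $A$ and merge it with $I$ (Lemma 5.5).

Setting variables aside at random in Step 1 is in the spirit of the random assignment used in [16].

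**Lemma 5.3.** *With probability at least $\frac38(\epsilon/2r)^{3h}$, Step 1 does not abort, $A^0$ has $h$ distinct members, and the light instance has a point $(x^*,z^*)$ that satisfies (1), (2), every $(X_S)$, and*

$$\sum_{C\in\mathcal C_j}\mu(C)\min\Big\{1,\ \sum_i\mathbf 1_{o_i}(C)+z^*_C\Big\}\ge1-2\epsilon\qquad\text{for all }j.\tag{8}$$

*Proof.* Apply Lemma 5.2 to $A^0$, with $b_i=o_i$ and $L=L^*\setminus\{o_1,\dots,o_h\}$. Suppose it succeeds. Let $V'$ be the set of variables of $L\setminus R$. It omits at most $3h$ variables, including all those of $A^0$.

With probability at least $(\epsilon/2r)^{3h}$ we have $V^0\subseteq V'$. Conditioned on this, the literals of $L\setminus R$ whose variables are outside $V^0$ have expected weight at most $\epsilon/2$. With probability at least $1/2$, their weight is at most $\epsilon$.

Let $x^*$ indicate $O\cap V^0$, which is independent in the light instance. Let $z^*$ record the original witnesses whose variables lie in $V^0$. None of them is heavy, so (2) holds. Observation 4.1 gives (1) and $(X_S)$. The non-heavy witnesses that were lost have weight at most $2\epsilon$, which gives (8). ∎

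**Lemma 5.4.** *Assume the event of Lemma 5.3. In polynomial time, with probability at least $1/2$, we find one of the following.*

*(a) An independent set $I$ of the light instance such that, for all $j$,*

$$\sum_{C\in\mathcal C_j}\mu(C)\big(1-g(C)\,[I\text{ falsifies }C\text{ in the light instance}]\big)\ge\alpha-6\epsilon.$$

*(b) A vector $u$ with $\|u\|^2\le2$ such that $\langle f_{o_i}-c_i,u\rangle>\eta$ for some $i$.*

*Proof.* Run the ellipsoid method on (1), (2), all conditions $(X_S)$, and the convex constraints

$$\sum_{C\in\mathcal C_j}\mu(C)\min\{1,\ P(C)+z_C\}\ge1-3\epsilon\qquad\text{for all }j.\tag{9}$$

At a query point, first check (1), (2) and (9). If they hold, call Round repeatedly until it returns a violated inequality or a set satisfying (a).

Each call does so with probability at least $1/2$. Indeed, if $I$ satisfies the inequalities of Theorem 4.2, then the sum in (a) is at least

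$$\sum_{C\in\mathcal C_j}\mu(C)\big(1-e^{-P(C)-z_C}\big)-4\epsilon\ \ge\ \alpha(1-3\epsilon)-4\epsilon\ \ge\ \alpha-6\epsilon.$$

Polynomially many calls therefore suffice for all query points, with probability at least $1/2$.

Suppose (a) is never found. Then the ellipsoid method stops after polynomially many queries with an infeasible list of inequalities [13, Chapter 6]. Let $Q$ be the explicit polytope defined by (1), (2) and the inequalities returned by Round. It contains $(x^*,z^*)$, but it contains no point satisfying (9).

Let $\beta$ range over probability vectors on the colors, and let $0\le d_C\le\beta_j$ for $C\in\mathcal C_j$. Define

$$\Gamma(\beta,d;z)=\sum_j\sum_{C\in\mathcal C_j}\mu(C)\big(d_C+(\beta_j-d_C)(P(C)+z_C)\big).$$

The minimum of $\Gamma$ over $(\beta,d)$ is the smallest of the left sides in (9). By linear programming duality, we can compute $(\beta,d)$ such that $\Gamma<1-3\epsilon$ on all of $Q$.

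Put $u=(-d,\beta)$. Since $\sum_C\mu(C)d_C\le\Gamma<1$, we have $\|u\|^2\le2$. Moreover,

$$\langle f_\ell,u\rangle=\sum_j\sum_{C\in\mathcal C_j}\mu(C)(\beta_j-d_C)\mathbf 1_\ell(C).$$

By (8), replacing $P$ with $\sum_i\mathbf 1_{o_i}$ raises $\Gamma(\beta,d;z^*)$ to at least $1-2\epsilon$. So, writing $\bar f_i=\frac1T\sum_tf_{a_{i,t}}$, some $i$ has $\langle f_{o_i}-\bar f_i,u\rangle>\epsilon/h$. Lemma 5.1(a) gives $|\langle\bar f_i-c_i,u\rangle|\le2\sqrt\eta$. Hence $\langle f_{o_i}-c_i,u\rangle>\epsilon/h-2\sqrt\eta>\eta$. ∎

In case (b) we guess $i$ and update its center.

**Lemma 5.5.** *In case (a), with probability at least $1/2$ we obtain an $(\alpha-8\epsilon)$-approximation.*

*Proof.* Let $L$ be the set of literals on $V^0$ that $I$ makes true. Then $A^0\cup L$ is feasible. Mark the clauses that contain a literal of $L$, stopping at $t_j$ marked clauses in color $j$. Credit each marked clause to one such literal. This puts weights of total at most $r$ on $L$.

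For a fresh transversal $A$, let $Y_j$ be the measure of the clauses of color $j$ that are marked or contain a literal of $A$. If $t_j$ clauses were marked, then $Y_j\ge1$. Otherwise $\mathbb EY_j$ is the sum in Lemma 5.4(a). In both cases $\mathbb EY_j\ge\alpha-6\epsilon$.

Fix all members of $A$ except $a_i$. Let $U$ be the set of clauses of color $j$ that are marked or contain one of the fixed members. Then $\mu(U)\le h$, and

$$Y_j=\mu(U)+\langle f_{a_i},u\rangle,\qquad u=(-\mathbf 1_U,\mathbf e_j),\qquad\|u\|^2\le h+1.$$

Lemma 5.1(a) and Efron–Stein give $\mathrm{Var}\,Y_j\le2\eta h(h+1)\le\epsilon^2/(4r)$. By Chebyshev's inequality, all $Y_j$ are at least $\alpha-7\epsilon$ with probability at least $3/4$.

Now apply Lemma 5.2, with the members of $A^0$ as the $b_i$. With probability at least $3/4$ we obtain a feasible set $A\cup(L\setminus R)$, losing marked clauses of measure at most $\epsilon$. Set exactly the positive literals of this set to true. This assignment makes every literal of the set true. The discarded colors are saturated by $A$. ∎

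**Proof of Theorem 1.1.** While the guesses are correct, the invariants hold, so there are $\mathrm{poly}(r/\epsilon)$ phases. Each phase makes $\mathrm{poly}(r/\epsilon)$ guesses, each among $2^{\mathrm{poly}(r/\epsilon)}$ options. In each phase, the events of Lemmas 5.3–5.5 hold with probability $2^{-\mathrm{poly}(r/\epsilon)}$.

Testing a candidate takes $(T+1)^\rho(m+n)^{O(1)}$ time. The linear programs do not involve the centers, so all numbers have polynomial encoding length. A run therefore has the claimed running time and success probability. Repeating it, with $\epsilon$ replaced by $\epsilon/8$, proves the theorem. ∎

## 6 W[1]-Hardness beyond 1 − 1/e

We reduce from the W[1]-hard problem Multicolored Clique [22], on a graph with parts $V_1,\dots,V_p$. Fix a power of two $q\ge4$ with $(1-1/q)^q>1/e-\epsilon$. Define $m_q=0$ and $m_c=qm_{c+1}+2$ for $c=q-1,\dots,1$. Put $t=m_1$, a constant. We may assume $p\ge t$.

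A *clique on* $S\subseteq[p]$ is a choice of pairwise adjacent vertices, one from each $V_i$ with $i\in S$. The next lemma is essentially a step in the proof of Baby PIH [4, 15]. We include a short proof.

**Lemma 6.1.** *Suppose a clique $\sigma_S$ is given on every $t$-set $S\subseteq[p]$. Suppose that for each $Y$ with $|Y|\le q$, the restrictions $\sigma_S|_Y$ with $S\supseteq Y$ take fewer than $q$ values. Then there is a clique on $[p]$.*

*Proof.* Call an assignment $\tau$ on $Y$ *$m$-stable* if, for every $W\subseteq[p]$ with $|W|\le m$, some $S\supseteq Y\cup W$ has $\sigma_S|_Y=\tau$. Stability passes to restrictions, and the empty assignment is $m_1$-stable.

We first prove an extension property. Let $\tau$ be $m_c$-stable on $Y$ with $c<q$, and let $Y'\supseteq Y$ satisfy $|Y'\setminus Y|\le2$ and $|Y'|\le q$. Then $\tau$ has an $m_{c+1}$-stable extension to $Y'$. Indeed, fewer than $q$ extensions occur as restrictions. If none is stable, choose for each a set $W$ that shows this. The union of these sets with $Y'\setminus Y$ has size at most $m_c$, and it contradicts the stability of $\tau$.

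Suppose there is no clique on $[p]$. We show by induction on $c\le q$ that some set $Y$ of size $c-1$ carries $c$ distinct $m_c$-stable assignments. This holds for $c=1$. Given such a set with $c<q$, let $\tau$ be one of its assignments.

Suppose that for every $i\notin Y$, the $m_{c+1}$-stable extension of $\tau$ to $Y+i$ is unique. These extensions define an assignment on $[p]$. For any $i,i'\in[p]$, a stable extension of $\tau$ to $Y\cup\{i,i'\}$ exists and agrees with this assignment. That extension is part of some $\sigma_S$, so the vertices chosen at $i$ and $i'$ are adjacent. We have found a clique on $[p]$, a contradiction.

So $\tau$ has two stable extensions to some $Y+i$. Each of the other $c-1$ assignments has at least one, which completes the induction. At $c=q$ we obtain $q$ distinct restrictions to one set $Y$, contrary to the hypothesis. ∎

**Proof of Theorem 1.2.** Create a variable $(S,\sigma)$ for every $t$-set $S$ and every clique $\sigma$ on $S$. Put $k=\binom pt$. There are two kinds of colors.

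- For each $S$, one color consists of a single clause: the disjunction of all variables $(S,\sigma)$.
- For each $Y$ with $|Y|\le q$ and each sequence of distinct $t$-sets $S_1,\dots,S_q\supseteq Y$, there is one color. Take a $q$-wise independent family of functions $\pi$ from assignments on $Y$ to $[q]$. For each $\pi$, the color has a clause consisting of all variables $(S_a,\sigma)$ with $a\in[q]$ and $\pi(\sigma|_Y)=a$.

Polynomials of degree less than $q$ over a field of characteristic two give such a family, of polynomial size because $q$ is constant. The reduction takes polynomial time, and $k+r\le p^{O(1)}$.

If $\sigma$ is a clique on $[p]$, set the variables $(S,\sigma|_S)$ to true. This satisfies every clause of the first kind. The clause of $\pi$ is satisfied by the variable with $a=\pi(\sigma|_Y)$.

Now suppose there is no clique on $[p]$, and consider at most $k$ true variables. Either a color of the first kind is entirely unsatisfied, or exactly one $\sigma_S$ is selected for each $S$. In the latter case, Lemma 6.1 gives $Y$ and $S_1,\dots,S_q$ such that the restrictions $\sigma_{S_a}|_Y$ are pairwise distinct. By $q$-wise independence, the satisfied fraction of their color is $1-(1-1/q)^q<1-1/e+\epsilon$. ∎

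## 7 Conclusion

On arbitrary formulas, matroid and fairness constraints leave the approximation threshold of MaxSAT with a cardinality constraint unchanged at $1-1/e$. Reaching it requires exponential dependence only on the number of colors and the accuracy. Adding the rank as a parameter does not improve it, unless W[1] has randomized FPT algorithms.

Three questions remain. Can Theorem 1.1 be derandomized? Can its dependence on $r$ be reduced to $2^{O(r)}$ for fixed $\epsilon$? Does Theorem 1.2 hold with a single color?
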